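# A comparison principle and pathwise uniqueness for transport by rough Brownian velocity fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ and $B_1,B_2,\dots$ be the coefficients of a dissipative linear stochastic equation in a Hilbert space. We prove a comparison principle for the resolvent equation of the second moments, in the class of compact quadratic forms. It follows that uniqueness for the equation of the mean implies pathwise uniqueness. No coercivity or commutator estimate is needed.

As a consequence, Kraichnan's model of a passive scalar is well posed in $L^2$ at zero diffusivity for bounded measurable incompressible noise fields, without homogeneity or isotropy. The one-point covariance must be either uniformly elliptic or of class $C^2_b$. Uniqueness extends to compressible fields and, under mild conditions, to uniformly integrable probability densities. In the incompressible case we also prove that the generators of all the $n$-point motions are essentially self-adjoint.

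The examples include fields confined by walls, discontinuous shears, and a white noise limit for non-Gaussian velocities.

## 1. Introduction

A linear stochastic equation can have a unique solution in several senses. The mean of the solution may be determined. There may be only one solution that is a functional of the driving Brownian motions, which is called Wiener uniqueness. Finally, any two solutions on an arbitrary filtered space may coincide, which is pathwise uniqueness. The first property leads to the second through the chaos expansion. Limit theorems and changes of measure need the third, because they produce solutions that may contain more randomness than the noise. For coercive equations an energy estimate gives all three.

The distinction matters for Kraichnan's model [Kr68] of a scalar carried by a turbulent fluid,
$$d\theta+\sum_k\sigma_k\cdot\nabla\theta\circ dW^k=0. \tag{1.1}$$
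The velocity is white in time, with spatial covariance $Q(x,y)=\sum_k\sigma_k(x)\sigma_k(y)^T$. When $Q$ is rough, trajectories can split and the formal conservation of $\int\theta^2$ can fail [BGK98]. Le Jan and Raimond [LR02] constructed the Wiener solution in great generality. They also found that some compressible fields admit other solutions, which carry additional noise [LR04, LR06]. This leaves the question of whether, for a general covariance, additional noise can enter while $\theta$ remains a function.

We show that it cannot. Square integrable solutions are pathwise unique whenever the one-point covariance $Q(x,x)$ is bounded and uniformly elliptic, or is of class $C^2_b$ and possibly degenerate (Theorem 4.3). The fields $\sigma_k$ need only be measurable. Theorem 4.4 gives the corresponding result for uniformly integrable probability densities. Both follow from an abstract result, which implies that a dissipative linear equation is pathwise unique as soon as its mean is unique (Theorem 3.4).

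Wiener uniqueness was proved in [LR02] and, in various settings, in [Ho96], [LoR04] and [Ma11]. As far as we know, earlier proofs of pathwise uniqueness require regularity or symmetry of the noise. Commutator methods, as in [FGP10] and [LBL19], use derivatives of the $\sigma_k$. For rough, translation invariant covariances, Galeati and Luo [GL23] and Drivas, Galeati and Pappalettera [DGP25] use the fact that the energy spectrum, or the two-point correlation as a function of the separation, solves a closed equation. A similar closure was used for a dyadic model in [BFM10]. The classification in [LR04] concerns isotropic fields, for which the distance between two particles is a one-dimensional diffusion. These reductions are not available for general $Q$.

The $n$-point correlations of (1.1) are governed by degenerate elliptic operators $M_n$, studied for isotropic fields in [EX96] and [Ha03]. For incompressible fields we prove that every $M_n$ is essentially self-adjoint if $M_1$ is (Theorem 5.2).

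Our method is to regard the second moments of a solution as a quadratic form on test functions. For the difference of two solutions, this form is a subsolution of a resolvent equation. The integrated version of that equation is familiar from quantum dynamical semigroups, where nonzero bounded solutions signal a loss of mass [CF98]. Thus comparison can fail for bounded forms. The form associated with a function-valued solution, however, is compact, so it attains its maximum. The commutative model for this step is the proof by the maximum principle that the Laplacian of a locally finite graph is essentially self-adjoint [Wo08].

Throughout, the coefficients are nonrandom and independent of time. Our results concern the transported density, and we do not assert uniqueness of individual trajectories.

Section 2 gives the setting, and Section 3 proves the comparison principle and the abstract theorem. Transport equations are treated in Section 4 and the operators $M_n$ in Section 5. Section 6 contains the examples.

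## 2. Background

### 2.1 Linear stochastic equations

Let $H$ be a real separable Hilbert space, $\mathcal D\subset H$ a dense subspace, and $G,B_1,B_2,\dots:\mathcal D\to H$ linear operators.

**Condition 2.1.**

a) There is $c\ge0$ such that
$$2\langle G\varphi,\varphi\rangle+\sum_k\|B_k\varphi\|^2\le c\|\varphi\|^2,\qquad\varphi\in\mathcal D. \tag{2.1}$$

b) $(\lambda-G)\mathcal D$ is dense in $H$ for some $\lambda>c/2$.

We assume this condition in Sections 2 and 3. By the Lumer–Phillips theorem, the closure $\bar G$ generates a strongly continuous semigroup $S_t$ with $\|S_t\|\le e^{ct/2}$. By (2.1), the map $\varphi\mapsto(B_k\varphi)_k$ is continuous from the graph norm into $\ell^2(H)$. It therefore extends to $\mathcal D(\bar G)$, and (2.1) remains valid there.

Let $(\Omega,\mathcal F,\{\mathcal F_t\},P)$ satisfy the usual conditions, and let $W^1,W^2,\dots$ be independent $\{\mathcal F_t\}$-Brownian motions. The filtration may be larger than the one they generate.

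**Definition 2.2.** A progressively measurable $H$-valued process $\theta$ is a *solution* with initial value $\theta_0$ if $\int_0^T\|\theta_t\|^2dt<\infty$ a.s. for all $T$ and, for each $\varphi\in\mathcal D$,
$$\langle\theta_t,\varphi\rangle=\langle\theta_0,\varphi\rangle+\int_0^t\langle\theta_s,G\varphi\rangle ds+\sum_k\int_0^t\langle\theta_s,B_k\varphi\rangle dW^k_s \tag{2.2}$$
for almost every $(t,\omega)$. *Pathwise uniqueness* holds if any two solutions with the same $\theta_0$, filtration and Brownian motions agree for almost every $(t,\omega)$.

**Remark 2.3.** Given Condition 2.1(a), part (b) is equivalent to uniqueness for the equation of the mean, that is, (2.2) without the stochastic integrals. Sufficiency is the case $B_k=0$ of Theorem 3.4. Conversely, suppose $v\neq0$ is orthogonal to $(\lambda-G)\mathcal D$, with $\lambda>c/2$. Then $e^{\lambda t}v$ solves the equation of the mean. A maximal dissipative extension of $G-c/2$ gives a second solution starting from $v$, of norm at most $e^{ct/2}\|v\|$.

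We also need solutions that are not $H$-valued. Fix $\lambda>c$. For a bounded stopping time $\tau$, let $\mathcal H_\tau$ be the Hilbert space of progressively measurable real processes vanishing for $t\ge\tau$, with
$$\|Y\|_\tau^2=E\int_0^\tau e^{-\lambda t}Y_t^2\,dt<\infty .$$

**Definition 2.4.** A *null solution* on $[0,\tau)$ is a bounded linear operator $\Theta:H\to\mathcal H_\tau$ such that, for each $\varphi\in\mathcal D$,
$$(\Theta\varphi)_t=\int_0^t(\Theta G\varphi)_s\,ds+\sum_k\int_0^t(\Theta B_k\varphi)_s\,dW^k_s \tag{2.3}$$
for almost every $(t,\omega)$ with $t<\tau(\omega)$.

### 2.2 Sub and supersolutions

By a *form* we mean $q(\varphi,\psi)=\langle K\varphi,\psi\rangle$ with $K$ bounded and self-adjoint. We write $q(\varphi)=q(\varphi,\varphi)$, and call $q$ *compact* if $K$ is compact. For $\varphi\in\mathcal D(\bar G)$, set
$$\mathcal Aq(\varphi)=2q(\varphi,\bar G\varphi)+\sum_kq(B_k\varphi).$$

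**Definition 2.5.** Let $h$ be a form. A form $q$ is a *subsolution* of
$$\lambda q-\mathcal Aq=h \tag{2.4}$$
if $\lambda q(\varphi)-\mathcal Aq(\varphi)\le h(\varphi)$ for all $\varphi\in\mathcal D$. It is a *supersolution* if the opposite inequality holds.

By continuity in the graph norm, these inequalities extend to $\mathcal D(\bar G)$.

## 3. Comparison principle and pathwise uniqueness

**Lemma 3.1.** If $\Theta$ is a null solution, then $q(\varphi)=\|\Theta\varphi\|_\tau^2$ is a subsolution of (2.4) with $h=0$.

*Proof.* Let $Y$ be the right side of (2.3). It is a continuous, square integrable semimartingale with $Y_0=0$, and it equals $\Theta\varphi$ almost everywhere before $\tau$. By Itô's formula,
$$\begin{aligned}0\le E[e^{-\lambda\tau}Y_\tau^2]&=E\int_0^\tau e^{-\lambda t}\Big(-\lambda Y_t^2+2Y_t(\Theta G\varphi)_t+\sum_k(\Theta B_k\varphi)_t^2\Big)dt\\&=\mathcal Aq(\varphi)-\lambda q(\varphi).\qquad\square\end{aligned}$$

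**Proposition 3.2 (comparison principle).** Let $q_1$ be a subsolution and $q_2$ a supersolution of (2.4). If $q_1-q_2$ is compact, then $q_1\le q_2$.

*Proof.* The form $q=q_1-q_2$ satisfies $\lambda q\le\mathcal Aq$. Suppose it takes a positive value. By compactness, $M=\sup_{\|\varphi\|=1}q(\varphi)>0$ is attained at a unit vector $v$.

Let $\varphi\in\mathcal D(\bar G)$. Using first the subsolution inequality, then $q\le M\|\cdot\|^2$ and (2.1), we obtain
$$\begin{aligned}\frac d{ds}\big[e^{-\lambda s}q(S_s\varphi)\big]&\ge-e^{-\lambda s}\sum_kq(B_kS_s\varphi)\\&\ge Me^{-\lambda s}\Big(\frac d{ds}\|S_s\varphi\|^2-c\|S_s\varphi\|^2\Big).\end{aligned}$$
Integrate over $[0,\infty)$. The terms at infinity vanish because $\lambda>c$, so
$$q(\varphi)\le M\Big(\|\varphi\|^2-(\lambda-c)\int_0^\infty e^{-\lambda s}\|S_s\varphi\|^2ds\Big). \tag{3.1}$$
Both sides are continuous on $H$, so (3.1) holds at $\varphi=v$. There the integral is positive, since $S_sv\to v$ as $s\to0$. Hence $M=q(v)<M$, a contradiction. $\square$

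**Corollary 3.3.** A null solution that is a compact operator is zero.

*Proof.* The form in Lemma 3.1 is nonnegative and is given by the compact operator $\Theta^*\Theta$. Compare it with the supersolution $0$. $\square$

**Theorem 3.4.** Under Condition 2.1, pathwise uniqueness holds for (2.2).

*Proof.* Let $\vartheta$ be the difference of two solutions, and set
$$\tau=N\wedge\inf\Big\{t:\int_0^t\|\vartheta_s\|^2ds\ge N\Big\},\qquad(\Theta\varphi)_t=1_{\{t<\tau\}}\langle\vartheta_t,\varphi\rangle .$$
For an orthonormal basis $\{e_j\}$ of $H$ we have $\sum_j\|\Theta e_j\|_\tau^2\le N$. Thus $\Theta$ is a Hilbert–Schmidt null solution. By Corollary 3.3, $\vartheta=0$ almost everywhere before $\tau$. Finally, $\tau\to\infty$ a.s. as $N\to\infty$. $\square$

**Remark 3.5.** If the maximizer $v$ belonged to $\mathcal D(\bar G)$, the proof of Proposition 3.2 would reduce to $\lambda M\le\mathcal Aq(v)\le cM$. Passing through (3.1) avoids any need for regularity of $v$ or of the $B_k$.

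## 4. Transport by a Brownian velocity field

Let $b,\sigma_1,\sigma_2,\dots$ be Borel vector fields on $\mathbb R^d$ and $a$ a Borel field of symmetric matrices. Assume that $a$ and $b$ are bounded and that
$$\sum_k\sigma_k\sigma_k^T\le a .$$
We consider
$$d\theta=\Big(\tfrac12\operatorname{div}(a\nabla\theta)-\operatorname{div}(b\theta)\Big)dt-\sum_k\operatorname{div}(\sigma_k\theta)\,dW^k. \tag{4.1}$$
This means (2.2), with the pairing of $L^2(\mathbb R^d)$ and
$$G\varphi=\tfrac12\operatorname{div}(a\nabla\varphi)+b\cdot\nabla\varphi,\qquad B_k\varphi=\sigma_k\cdot\nabla\varphi .$$
If $\operatorname{div}\sigma_k=0$, $b=0$ and $a(x)=Q(x,x)$, then (4.1) is the Itô form of (1.1).

**Condition 4.1.** One of the following holds.

a) $a\in C^2_b$, $b\in C^1_b$, and $\mathcal D=C_c^\infty(\mathbb R^d)$.

b) $a$ is uniformly elliptic, and $\mathcal D\subset H^1(\mathbb R^d)$ is the domain of the operator $G$ defined by the form
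$$\mathcal E(\varphi,\psi)=\int\big(\tfrac12a\nabla\varphi\cdot\nabla\psi-(b\cdot\nabla\varphi)\psi\big)dx .$$

c) $a$ is uniformly elliptic and Lipschitz, and $\mathcal D=C_c^\infty(\mathbb R^d)$.

**Lemma 4.2.** Under Condition 4.1, Condition 2.1 holds in $H=L^2(m\,dx)$ for a weight $m$ bounded above and away from zero.

*Proof.* In case (a), take $m=1$. Integration by parts gives (2.1) with $c=\|\operatorname{div}b\|_\infty$. By [WD83], for nonnegative definite $a\in C^2_b$ and $b\in C^1_b$, the closure of $G|_{C_c^\infty}$ generates a strongly continuous semigroup on $L^2$. This gives the range condition.

In case (b), $G$ generates a semigroup on $L^2$, so only (2.1) needs proof. By [Ar68], the kernel $p_t(x,y)$ of this semigroup has Gaussian upper and lower bounds for $0<t\le1$. Hence $\int p_t(x,y)dx$ is at least $C^{-1}$ for $t\le1$ and at most $C^{t+1}$ for all $t$. For large $c$, the function
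$$m(y)=\int_0^\infty e^{-ct}\int p_t(x,y)\,dx\,dt$$
is therefore bounded above and away from zero. It is the increasing limit of $(c-G^*)^{-1}1_{\{|x|<R\}}$, and these functions are bounded in $H^1_{\rm loc}$ by Caccioppoli's inequality. Thus $m\in H^1_{\rm loc}$ and
$$\int\big(\tfrac12a\nabla m-mb\big)\cdot\nabla\psi\,dx=\int(1-cm)\psi\,dx \tag{4.2}$$
for compactly supported $\psi\in H^1$.

Let $\varphi\in C_c^\infty$. Taking $\psi=m\varphi^2$ in (4.2) and using Young's inequality gives $\int|\nabla m|^2\varphi^2\le C\|\varphi\|_{H^1}^2$. So multiplication by $m$ is bounded on $H^1$. Taking $\psi=\varphi^2$ gives
$$-2\mathcal E(\varphi,m\varphi)+\int m\,a\nabla\varphi\cdot\nabla\varphi\,dx=\int(cm-1)\varphi^2dx .$$
This identity extends to $H^1$ by continuity. For $\varphi\in\mathcal D$ its first term is $2\int(G\varphi)\varphi\,m\,dx$, and (2.1) follows.

In case (c), the domain in (b) is $H^2(\mathbb R^d)$ by elliptic regularity, so $C_c^\infty$ is a core. $\square$

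For existence we use the variational theorem of [KR79]. Let $V\subset H\subset V^*$ be a Gelfand triple of Hilbert spaces, and let $L:V\to V^*$ and $(C_k):V\to\ell^2(H)$ be bounded and linear, with
$$2\langle Lv,v\rangle+\sum_k\|C_kv\|^2\le-\delta\|v\|_V^2+C\|v\|^2$$
for some $\delta>0$. Then, for each $u_0\in H$, the equation $du=Lu\,dt+\sum_kC_ku\,dW^k$ has a solution in $L^2(\Omega\times[0,T];V)$ with continuous paths in $H$, and Itô's formula holds for $\|u\|^2$.

**Theorem 4.3.** Assume Condition 4.1. Then pathwise uniqueness holds for $L^2$-valued solutions of (4.1).

Suppose in addition that $b$ and the $\sigma_k$ are divergence free in the sense of distributions. Then for each $\theta_0\in L^2$ there is a solution. It is adapted to the filtration of the $W^k$, is weakly continuous, and satisfies $\|\theta_t\|_2\le\|\theta_0\|_2$. All solutions with this initial value have the same joint law with $W$.

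*Proof.* If $\theta$ solves (4.1), then $\theta/m$ solves (2.2) in $L^2(m\,dx)$. Uniqueness follows from Lemma 4.2 and Theorem 3.4.

For existence, work on Wiener space and add $\varepsilon\Delta\theta$ to the drift. The variational theorem with $V=H^1$ gives a solution $\theta^\varepsilon$. Since the fields are divergence free, the martingale term in Itô's formula vanishes, and
$$\|\theta^\varepsilon_t\|_2^2+2\varepsilon\int_0^t\|\nabla\theta^\varepsilon_s\|_2^2ds\le\|\theta_0\|_2^2\quad\text{a.s.}$$
Along a subsequence, $\theta^\varepsilon$ converges weakly in $L^2(\Omega\times[0,T];L^2)$ for every $T$, to a progressively measurable $\theta$ with $\|\theta_t\|_2\le\|\theta_0\|_2$. The integrals in (2.2) are bounded linear operators of $\theta$, and the additional term $\varepsilon\int_0^t\langle\nabla\theta^\varepsilon_s,\nabla\varphi\rangle ds$ is $O(\sqrt\varepsilon)$. So $\theta$ is a solution. The right sides of (2.2), for a countable dense set of $\varphi$, define a weakly continuous version.

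This solution is a measurable functional of $W$. By pathwise uniqueness, every solution on any other space equals the same functional of its own Brownian motions. $\square$

For compressible fields it is natural to work in $L^1$. A *probability solution* is a progressively measurable $L^1$-valued process of probability densities that satisfies (2.2) a.s. for every $t$ and every $\varphi\in C_c^\infty$. We call it *uniformly integrable* if, for every $T$,
$$\lim_{K\to\infty}\operatorname*{ess\,sup}_{t\le T}\int(\theta_t-K)^+dx=0\quad\text{a.s.}$$
This holds, for instance, if $\sup_{t\le T}\int\theta_t\log^+\theta_t\,dx<\infty$ a.s.

**Theorem 4.4.** Assume Condition 4.1(a) or (c), and let $\theta_0$ be a bounded probability density. Any two uniformly integrable probability solutions of (4.1), with the same filtration and Brownian motions, agree for almost every $(t,\omega)$.

*Proof.* We first bound the mean. The densities $E\theta_t$ solve the forward equation for $G$, which is a diffusion operator with bounded coefficients. Every probability solution of such a forward equation consists of the marginals of a solution of the martingale problem [Fi08, Theorem 2.6]. That problem is well posed [SV79]. In case (a), $a^{1/2}$ and the drift $b+\frac12\operatorname{div}a$ are Lipschitz. In case (c), $a$ is continuous and uniformly elliptic.

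It follows that $E\theta_t\le C_T$ for $t\le T$. In case (c) this comes from the Gaussian upper bound. In case (a), the maximum principle gives the bound $e^{t\|\operatorname{div}b\|_\infty}\|\theta_0\|_\infty$ for smooth nondegenerate approximations of $G$, whose marginals converge by well-posedness. By Jensen's inequality,
$$E\langle\theta_t,|v|\rangle^2\le E\langle\theta_t,v^2\rangle\le C_T\|v\|_2^2,\qquad v\in L^2,\ t\le T. \tag{4.3}$$

Now let $\theta,\theta'$ be two solutions, fix $\varepsilon>0$, and put
$$r_t(K)=\int\big[(\theta_t-K)^++(\theta'_t-K)^+\big]dx .$$
Choose constants $K_j$, $j\ge1$, with $P\{\operatorname{ess\,sup}_{t\le T}r_t(K_j)>2^{-j}\}\le\varepsilon2^{-j}$. The stopping time
$$\tau=T\wedge\inf\Big\{t:\int_0^t1\{r_s(K_j)>2^{-j}\text{ for some }j\}\,ds>0\Big\}$$
satisfies $P\{\tau<T\}\le\varepsilon$. By (4.3), $(\Theta v)_t=1_{\{t<\tau\}}\langle\theta_t-\theta'_t,v\rangle$ is a null solution on $L^2(m\,dx)$.

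Define $\Theta_j$ in the same way from $\theta\wedge K_j$ and $\theta'\wedge K_j$. Since $\|\theta_t\wedge K_j\|_2^2\le K_j$, and likewise for $\theta'$, the operator $\Theta_j$ is Hilbert–Schmidt. For almost every $t<\tau$, the Cauchy–Schwarz inequality gives
$$\big((\Theta v)_t-(\Theta_jv)_t\big)^2\le r_t(K_j)\langle\theta_t+\theta_t',v^2\rangle\le2^{-j}\langle\theta_t+\theta_t',v^2\rangle .$$
By (4.3), $\Theta_j\to\Theta$ in operator norm. Hence $\Theta$ is compact, and Corollary 3.3 gives $\Theta=0$. Since $\varepsilon$ and $T$ are arbitrary, the proof is complete. $\square$

**Remark 4.5.** The theorem does not extend to all measure-valued solutions. For $d=1$, $a=1$, $b=0$ and the single field $\sigma_1=\operatorname{sgn}$, the flows of [LR06] give different measure-valued solutions of (4.1). They satisfy (4.3), but they develop atoms. In particular, compactness cannot be replaced by boundedness in Corollary 3.3.

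## 5. The $n$-point generators

We return to the abstract setting, under an assumption that expresses incompressibility.

**Condition 5.1.** Each $B_k$ is skew-symmetric on $\mathcal D$, the operator $G$ is essentially self-adjoint on $\mathcal D$, and
$$2\langle G\varphi,\varphi\rangle+\sum_k\|B_k\varphi\|^2=0,\qquad\varphi\in\mathcal D.$$

For (1.1) with divergence free fields, this follows from Condition 4.1, with $H=L^2(\mathbb R^d)$.

On the algebraic tensor product $\mathcal D^{\otimes n}\subset H^{\otimes n}$, define
$$M_n=\sum_iG^{(i)}+\sum_{i<j}\sum_kB_k^{(i)}B_k^{(j)},$$
where a superscript indicates the factor on which an operator acts. The series converges by the Cauchy–Schwarz inequality. Condition 5.1 gives
$$\langle\Psi,M_n\Phi\rangle=-\frac12\sum_k\Big\langle\sum_iB_k^{(i)}\Psi,\sum_jB_k^{(j)}\Phi\Big\rangle, \tag{5.1}$$
so $M_n$ is symmetric and nonpositive.

**Theorem 5.2.** Under Condition 5.1, $M_n$ is essentially self-adjoint for every $n$.

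*Proof.* Let $n\ge2$ and let $F\in H^{\otimes n}$ be orthogonal to $(1-M_n)\mathcal D^{\otimes n}$. We must show that $F=0$.

For $v=(v_1,\dots,v_n)$, write $F(v)=\langle F,v_1\otimes\dots\otimes v_n\rangle$. Let $F_i(v;w)$ and $F_{ij}(v;w,w')$ denote this expression with the indicated entries replaced by $w$ and $w'$. By continuity in the graph norm, for $v_1,\dots,v_n\in\mathcal D(\bar G)$,
$$F(v)=\sum_iF_i(v;\bar Gv_i)+\sum_{i<j}\sum_kF_{ij}(v;B_kv_i,B_kv_j). \tag{5.2}$$

The space $\mathcal D$ is dense in $V=\mathcal D((-\bar G)^{1/2})$. Hence the $B_k$ extend to skew-symmetric operators on $V$, with $\sum_k\|B_kw\|^2=2\|(-\bar G)^{1/2}w\|^2$.

Fix unit vectors $\varphi_1,\dots,\varphi_n$ and $0<\kappa<1$. The equations
$$du_i=\bar Gu_i\,dt+\kappa\sum_kB_ku_i\,dW^k,\qquad u_i(0)=\varphi_i,$$
are coercive on $V$. The variational theorem gives solutions satisfying
$$\|u_i(t)\|^2+(1-\kappa^2)\int_0^t\sum_k\|B_ku_i(s)\|^2ds=1\quad\text{a.s.} \tag{5.3}$$

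Let $R=(1-\varepsilon\bar G)^{-1}$. Then $Ru_i$ is an Itô process in $H$ with values in $\mathcal D(\bar G)$, drift $\bar GRu_i$, and noise coefficients $\kappa RB_ku_i$. Apply Itô's formula to $e^{-t}F(Ru(t))$ and use (5.2). We obtain
$$F(R\varphi)=E\int_0^\infty e^{-t}\sum_{i<j}\sum_k\Big[F_{ij}(Ru;B_kRu_i,B_kRu_j)-\kappa^2F_{ij}(Ru;RB_ku_i,RB_ku_j)\Big]dt .$$
On both $H$ and $V$, the operator $R$ is a contraction converging strongly to the identity as $\varepsilon\to0$. By (5.3) and dominated convergence,
$$F(\varphi)=\Lambda_\kappa(F):=(1-\kappa^2)\,E\int_0^\infty e^{-t}\sum_{i<j}\sum_kF_{ij}(u;B_ku_i,B_ku_j)\,dt. \tag{5.4}$$

The right side defines a linear functional $\Lambda_\kappa$ on all of $H^{\otimes n}$. By (5.3) and the Cauchy–Schwarz inequality, $\|\Lambda_\kappa\|\le\binom n2$.

For $\Psi=\psi_1\otimes\dots\otimes\psi_n\in\mathcal D^{\otimes n}$, skew-symmetry gives $|\langle\psi_i,B_ku_i\rangle|\le\|B_k\psi_i\|$. Hence $|\Lambda_\kappa(\Psi)|\le C_\Psi(1-\kappa^2)$. These tensors span a dense subspace, so $\Lambda_\kappa\to0$ pointwise on $H^{\otimes n}$ as $\kappa\to1$. By (5.4), $F(\varphi)=0$ for all $\varphi_1,\dots,\varphi_n$, and therefore $F=0$. $\square$

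**Corollary 5.3.** Let the $\sigma_k$ be divergence free, and let $a(x)=Q(x,x)$ and $b=0$ satisfy Condition 4.1(a) or (c). Then
$$M_n=\frac12\sum_i\operatorname{div}_{x_i}\big(a(x_i)\nabla_{x_i}\big)+\sum_{i<j}\sum_{\alpha,\beta}Q_{\alpha\beta}(x_i,x_j)\,\partial_{x_i^\alpha}\partial_{x_j^\beta}$$
is essentially self-adjoint on $C_c^\infty(\mathbb R^{nd})$. For each initial distribution, its martingale problem has at most one solution whose marginals have densities bounded in $L^2$ on bounded time intervals.

*Proof.* Formula (5.1) holds on $C_c^\infty(\mathbb R^{nd})$. So this operator is a symmetric extension of the one in Theorem 5.2, and it has the same closure.

Let $X$ be a solution in the stated class, and let $\Xi$ be a bounded function of its path up to time $s$. For $t\ge s$, the signed measures $E[\Xi;X_t\in dx]$ have densities $p_t$ that are locally bounded in $L^2$ and solve the forward equation weakly. Since $C_c^\infty$ is a core, $p_t=e^{(t-s)\bar M_n}p_s$. This determines the finite-dimensional distributions by induction. $\square$

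## 6. Examples

### 6.1 Fields with walls and discontinuous shears

Let $d=2$, and choose $c_j\in\mathbb R$ and $\xi_j\in\mathbb R^2$ with $\sum_jc_j^2(1+|\xi_j|^2)<\infty$. Let $\{\psi_k\}$ list the functions $c_j\cos(\xi_j\cdot x)$ and $c_j\sin(\xi_j\cdot x)$. For $\chi\in C^3_b$, the fields $\sigma_k=\nabla^\perp(\chi\psi_k)$ are divergence free, and
$$Q(x,x)=\chi^2\sum_jc_j^2\,\xi_j^\perp(\xi_j^\perp)^T+\Big(\sum_jc_j^2\Big)\nabla^\perp\chi\,(\nabla^\perp\chi)^T$$
belongs to $C^2_b$. If $\chi$ vanishes outside a smooth domain, the fluid is confined by no-slip walls. Theorem 4.3 and Corollary 5.3 apply, however slowly the series converges.

For a second example, let $s_1,s_2:\mathbb R\to\{-1,1\}$ be arbitrary Borel functions, and consider
$$d\theta+s_1(x_2)\,\partial_1\theta\circ dW^1+s_2(x_1)\,\partial_2\theta\circ dW^2=0 .$$
Both fields are divergence free and $Q(x,x)=I$. The equation therefore has exactly one $L^2$-valued solution for each $\theta_0\in L^2$, although its coefficients may be discontinuous everywhere.

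### 6.2 The white noise limit of non-Gaussian velocities

Convergence to Kraichnan's model from homogeneous Ornstein–Uhlenbeck velocities was studied in [Fa04]. Limit points in such problems need not come adapted to a Brownian filtration, so Wiener uniqueness does not identify them. Theorem 4.3 does.

Assume the hypotheses of Corollary 5.3. For each $n$, let $v^n_0,v^n_1,\dots$ be independent copies of a smooth, centered, divergence free random field $v^n$, with covariance $Q^n$ and $a^n(x)=Q^n(x,x)$. Suppose that:

- $|v^n|\le C$ and $\|v^n\|_{C^2_b}\le C_n$, for constants $C$ and $C_n\ge1$;
- $Q^n\to Q$ almost everywhere, and $a^n\to a$ in $H^1_{\rm loc}$;
- $\delta_n>0$ and $\delta_nC_n^2\to0$.

Let $\theta^n$ be obtained by transporting $\theta_0\in L^2$ with the velocity $\delta_n^{-1/2}v^n_j$ during $[j\delta_n,(j+1)\delta_n)$. Let $\mathbb B$ be the closed ball of radius $\|\theta_0\|_2$ in $L^2$, with the weak topology.

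**Proposition 6.1.** The processes $\theta^n$ converge in distribution in $C([0,T];\mathbb B)$ to the solution of (1.1).

*Proof.* Fix $\varphi\in C_c^\infty$, and write $\delta=\delta_n$ and $A_j=v^n_j\cdot\nabla$. The group $e^{sA_j}$ is isometric on $L^2$, and $\|A_j^3\varphi\|_2\le C_\varphi C_n$ by interpolation. Taylor's formula gives
$$\langle\theta^n_{(j+1)\delta}-\theta^n_{j\delta},\varphi\rangle=\sqrt\delta\,\langle\theta^n_{j\delta},A_j\varphi\rangle+\tfrac\delta2\langle\theta^n_{j\delta},A_j^2\varphi\rangle+O(\delta^{3/2}C_n).$$
We have $EA_j\varphi=0$, $EA_j^2\varphi=\operatorname{div}(a^n\nabla\varphi)$, and $\delta\|A_j^2\varphi\|_2=o(\sqrt\delta)$. The kernels $\nabla\varphi(x)\cdot Q^n(x,y)\nabla\varphi(y)$ converge in $L^2(\mathbb R^{2d})$. Given the past, the increment therefore has mean and variance
$$\delta\langle\theta^n_{j\delta},G\varphi\rangle+o(\delta)\qquad\text{and}\qquad\delta\sum_k\langle\theta^n_{j\delta},B_k\varphi\rangle^2+o(\delta),$$
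uniformly in $j$ and $\omega$. Within each step, $\langle\theta^n,\varphi\rangle$ varies by $O(\sqrt\delta)$.

Since $\mathbb B$ is compact and metrizable, Burkholder's inequality and Kolmogorov's criterion give tightness. The functions $\langle\cdot,G\varphi\rangle$ and $\sum_k\langle\cdot,B_k\varphi\rangle^2$ are continuous on $\mathbb B$. Hence, under any limit law,
$$\langle\theta_t-\theta_0,\varphi\rangle-\int_0^t\langle\theta_s,G\varphi\rangle ds$$
is a continuous martingale with quadratic variation $\int_0^t\sum_k\langle\theta_s,B_k\varphi\rangle^2ds$. By the martingale representation theorem [DZ92, Theorem 8.2], on an extension of the probability space there are Brownian motions for which (2.2) holds. Theorem 4.3 identifies the limit. $\square$
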